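# A short uniform proof of Drinfeld's isomorphism for quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Drinfeld's explicit $q$-bracket formulas define an isomorphism from the Drinfeld–Jimbo presentation of an untwisted quantum affine algebra onto its loop presentation. One argument covers all types and includes injectivity. It uses no braid group action, no quantum PBW basis and no case analysis of Dynkin diagrams. The main point is that the loop generators of degree one generate a copy of the quantum adjoint representation, whose lowest weight vector is $e_0$.

## 1. Statement and context

### The two algebras

Let $\mathfrak g$ be a simple complex Lie algebra with simple roots $\alpha_i$ ($i\in I=\{1,\dots,n\}$), root lattice $Q$ and highest root $\theta$, where $(\theta|\theta)=2$. Put $\hat I=I\cup\{0\}$, $\hat Q=Q\oplus\mathbb Z\delta$ with $(\delta|\hat Q)=0$, and $\alpha_0=\delta-\theta$. Set
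$$d_i=\tfrac12(\alpha_i|\alpha_i),\quad c_{ij}=\frac{(\alpha_i|\alpha_j)}{d_i},\quad q_i=q^{d_i},\quad [m]_i=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}},\quad [x,y]_t=xy-tyx.$$
The ground field is $\Bbbk=\mathbb C(q^{1/s})$, where $s\in\{1,2,3\}$ is the ratio of the squared root lengths. For $i\ne j$ and $m=1-c_{ij}$, put
$$S_{ij}(x,y)=\sum_{p=0}^m(-1)^p{m\brack p}_i\,x^pyx^{m-p}.$$

Let $T$ be the free abelian group on $K_1,\dots,K_n,\gamma^{1/2},q^d$. Define $K_\beta$ for $\beta\in Q$ multiplicatively, and put $K_0=\gamma K_\theta^{-1}$. Both algebras below are $\hat Q$-graded and have $T$ among their generators, in degree $0$. An element $u$ of degree $\beta+k\delta$ has *weight* $\beta$, and satisfies
$$[\gamma^{1/2},u]=0,\qquad K_iuK_i^{-1}=q^{(\alpha_i|\beta)}u,\qquad q^duq^{-d}=q^ku.\tag{T}$$

The **Drinfeld–Jimbo algebra** $U$ is generated by $\Bbbk[T]$ and $e_i,f_i$ ($i\in\hat I$) of degrees $\pm\alpha_i$. Its relations are (T) and
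$$[e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad S_{ij}(e_i,e_j)=S_{ij}(f_i,f_j)=0\quad(i\ne j).$$
As usual, a square root of the central element $K_0K_\theta$ has been adjoined.

The **Drinfeld algebra** $\mathbf U$ is generated by $\Bbbk[T]$, by $x^\pm_{i,k}$ of degree $\pm\alpha_i+k\delta$, and by $a_{i,r}$ of degree $r\delta$ ($i\in I$, $k,r\in\mathbb Z$, $r\ne0$). Its relations are (T) and
$$[a_{i,r},a_{j,r'}]=\delta_{r,-r'}\frac{[rc_{ij}]_i}{r}\,\frac{\gamma^r-\gamma^{-r}}{q_j-q_j^{-1}},\tag{D1}$$
$$[a_{i,r},x^\pm_{j,k}]=\pm\frac{[rc_{ij}]_i}{r}\gamma^{\mp|r|/2}x^\pm_{j,k+r},\tag{D2}$$
$$[x^+_{i,k},x^-_{j,l}]=\delta_{ij}\frac{\gamma^{(k-l)/2}\psi_{i,k+l}-\gamma^{(l-k)/2}\varphi_{i,k+l}}{q_i-q_i^{-1}},\tag{D3}$$
$$[x^\pm_{i,k+1},x^\pm_{j,l}]_{q^{\pm(\alpha_i|\alpha_j)}}+[x^\pm_{j,l+1},x^\pm_{i,k}]_{q^{\pm(\alpha_i|\alpha_j)}}=0,\tag{D4}$$
$$\operatorname{Sym}_{k_1,\dots,k_m}\sum_{p=0}^m(-1)^p{m\brack p}_i x^\pm_{i,k_1}\cdots x^\pm_{i,k_p}\,x^\pm_{j,l}\,x^\pm_{i,k_{p+1}}\cdots x^\pm_{i,k_m}=0.\tag{D5}$$
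In (D5), $i\neq j$ and $m=1-c_{ij}$. In (D3), $\psi_{i,k}$ and $\varphi_{i,k}$ are the coefficients of $z^{-k}$ in
$$\psi_i(z)=K_i\exp\Big((q_i-q_i^{-1})\sum_{r>0}a_{i,r}z^{-r}\Big),\qquad \varphi_i(z)=K_i^{-1}\exp\Big((q_i^{-1}-q_i)\sum_{r>0}a_{i,-r}z^{r}\Big).$$
Each family of relations is preserved by the $\mathbb C$-linear anti-involution
$$\Omega:\quad q^{1/s}\mapsto q^{-1/s},\quad t\mapsto t^{-1}\ (t\in T),\quad x^\pm_{i,k}\mapsto x^\mp_{i,-k},\quad a_{i,r}\mapsto a_{i,-r}.$$

### The theorem

Let $h$ be the Coxeter number. A *root sequence* is a sequence $i_1,\dots,i_{h-1}$ such that every $\beta_k=\alpha_{i_1}+\dots+\alpha_{i_k}$ is a root. Then $\beta_{h-1}=\theta$. Every $i\in I$ begins such a sequence. Put $\epsilon_k=(\beta_k|\alpha_{i_{k+1}})$, $\epsilon=\sum_k\epsilon_k$, and
$$X_1^\pm=x^\pm_{i_1,\mp1},\qquad X^\pm_{k+1}=[x^\pm_{i_{k+1},0},X_k^\pm]_{q^{\epsilon_k}}.$$
If $\beta$ and $\beta+\alpha_i$ are positive roots, with $\alpha_i$-string $\beta-p\alpha_i,\dots,\beta+p'\alpha_i$, put $\lambda_i(\beta)=[p+1]_i[p']_i$. Finally let
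$$a=\frac{q_{i_1}-q_{i_1}^{-1}}{q-q^{-1}}\prod_{k=1}^{h-2}\lambda_{i_{k+1}}(\beta_k)^{-1}.$$

**Theorem.** *For every root sequence there is a $\Bbbk$-algebra isomorphism $\Psi:U\to\mathbf U$ that is the identity on $T$ and sends $e_i\mapsto E_i$, $f_i\mapsto F_i$, where*
$$E_i=x^+_{i,0},\quad F_i=x^-_{i,0}\quad(i\in I),$$
$$E_0=X^-_{h-1}\,\gamma K_\theta^{-1},\qquad F_0=a\,(-1)^hq^{-\epsilon}\,\gamma^{-1}K_\theta\,X^+_{h-1}.$$

This is the main theorem of Jing's paper [J, Theorem 2.2], with two points made precise.

- The partial sums must be roots. This is automatic when all $\epsilon_k<0$. If it fails, the bracket defining $E_0$ vanishes, by §4.
- The scalar in $F_0$ is forced by the relation for $[e_0,f_0]$. In simply laced types it is $(-q)^{-\epsilon}$, as in [J]. In the other types our formula replaces the values printed there. For example, $C_2$ with the sequence $1,2,1$ requires $a=[2]_1^{-2}$.

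The twisted analogue, stated separately as [J, Theorem 3.2], is not treated here.

### Previous proofs, and what is new

Drinfeld stated the theorem in [Dr]. Beck [B] constructed a surjection $\mathbf U\to U$ using the extended affine braid group, subalgebras of type $U_q(\widehat{\mathfrak{sl}}_2)$, and inductive computations with imaginary root vectors. Jing [J] worked in the direction $U\to\mathbf U$ and checked the relations in sample types.

Damiani [D1, §0] pointed out that Jing's verification and Beck's injectivity argument are incomplete. She gave a complete proof, which also covers twisted types, in [D1, D2]. Her injectivity proof uses the affine PBW basis, the Levendorskii–Soibelman formula, and a study of loop presentations at $q=1$. The Beck–Damiani proof remains the standard reference (see for example [LP]), and is the simplest complete one I know.

The proof below needs none of that machinery. Its new ingredients are these.

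1. A weight argument in the adjoint module gives the relations between $E_0$ and $U_q(\mathfrak g)$ that are linear in $E_0$ (§4). One recursion then gives $[E_0,F_0]$ (§5).
2. The remaining Serre relation follows from Newton's identities (§6).
3. One short identity, (3) below, replaces the polynomial identities in Hernandez's proof of the triangular decomposition [H]. That decomposition gives injectivity through a Harish-Chandra projection (§7).

Several ideas are borrowed. The outline of Proposition 2 follows [H]. Reduction of loop relations to constant modes appears in [D1], and the action of symmetric polynomials is familiar from shuffle algebras. Viewing a Chevalley generator as an extreme vector for a smaller quantum group is familiar from [R]. Specialization at $q=1$ is used in [B, J, D2].

## 2. Standard facts

Besides Bergman's diamond lemma [Be] and the classical PBW theorem, we use the following textbook facts. None concerns the loop presentation.

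**(F1) Adjoint action.** An algebra receiving a homomorphism from $U_q(\mathfrak g)$, with images $E_i,F_i,K_i$, is a $U_q(\mathfrak g)$-module under
$$e_i\cdot u=E_iu-K_i^{-1}uK_iE_i,\qquad f_i\cdot u=[F_i,u]K_i^{-1},\qquad K_i\cdot u=K_iuK_i^{-1}.$$
This is the adjoint action for the coproduct $\Delta e_i=e_i\otimes1+K_i^{-1}\otimes e_i$, $\Delta f_i=f_i\otimes K_i+1\otimes f_i$.

**(F2) Serre elements.** By the $q$-binomial theorem, $\pm S_{ij}(x,y)$ is obtained from $y$ by applying the commuting operators $[x,\cdot\,]_t$ for $t=q_i^{m-1},q_i^{m-3},\dots,q_i^{1-m}$.

If elements $E_i,F_i,K_i^{\pm1}$ satisfy the Drinfeld–Jimbo relations other than the Serre relations, then $S_{ij}(E_i,E_j)=\pm e_i^m\cdot E_j$ commutes with every $F_k$. This is clear for $k\ne i,j$. For $k=j$, the factorization gives $S_{ij}(E_i,K_j^{\pm1})=0$. For $k=i$, note that $E_j$ is a lowest weight vector of weight $1-m$ for $U_{q_i}(\mathfrak{sl}_2)$, so $f_ie_i^m\cdot E_j=0$.

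**(F3) Integrability.** A $U_q(\mathfrak g)$-module generated by weight vectors, each killed by a power of every $e_i$ and $f_i$, is integrable. Its weight multiplicities are then Weyl group invariant [L, §§3.5, 5.2].

**(F4)** Multiplication $U^-\otimes\Bbbk[T]\otimes U^+\to U$ is bijective, where $U^+$ and $U^-$ are generated by the $e_i$ and the $f_i$ respectively [L, §3.2].

**(F5)** The affine Kac–Moody algebra $\hat{\mathfrak g}$ is presented by the Chevalley–Serre relations. Its invariant form pairs $\hat{\mathfrak g}_\alpha$ and $\hat{\mathfrak g}_{-\alpha}$ perfectly. For $\eta\in\hat{\mathfrak g}_\alpha$ and $\xi\in\hat{\mathfrak g}_{-\alpha}$ one has $[\eta,\xi]=(\eta|\xi)h_\alpha$, where $h_\alpha$ is a nonzero element of the Cartan subalgebra $\hat{\mathfrak h}$ [K, Theorems 9.11 and 2.2].

## 3. Power sums and the triangular decomposition

Let $N^\pm$ be the subalgebra generated by the $x^\pm_{i,k}$. The matrix $([rc_{ij}]_i)_{i,j\in I}$ is invertible, since at $q=1$ it is $r$ times the Cartan matrix. By (D2), the span of $a_{1,r},\dots,a_{n,r}$ therefore has a basis $b_{1,r},\dots,b_{n,r}$ such that $\pm\gamma^{\pm|r|/2}[b_{i,r},\cdot\,]$ restricts on $N^\pm$ to the derivation
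$$\partial_{i,r}:\ x^\pm_{j,k}\mapsto\delta_{ij}\,x^\pm_{j,k+r}.$$

Consider formal words containing exactly $m$ letters with first index $i$. Let $z_p$ add $1$ to the second index of the $p$-th such letter. On these words,
$$\partial_{i,r}=z_1^r+\dots+z_m^r.$$
By Newton's identities, **every symmetric Laurent polynomial in $z_1,\dots,z_m$ is a polynomial in the $\partial_{i,r}$.**

**Lemma 1.** *If $u\in N^\pm$ has nonzero weight and commutes with all $a_{j,r}$ with $r<0$, then $u=0$.*

*Proof.* Choose $i$ so that the words in $u$ contain $m\ge1$ letters with first index $i$. The operator $(z_1\cdots z_m)^{-1}$ is a polynomial without constant term in the $\partial_{i,r}$ with $r<0$, so it kills $u$. Its inverse is also a polynomial in the $\partial_{i,r}$, so it too acts on this weight space of $N^\pm$. Hence $u=0$. ∎

Let $H=\Bbbk[a_{i,r}]_{r<0}\otimes\Bbbk[T]\otimes\Bbbk[a_{i,r}]_{r>0}$ be the algebra defined by (T) and (D1).

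**Proposition 2.** *Multiplication $N^-\otimes H\otimes N^+\to\mathbf U$ is bijective, and $N^\pm$ is presented by (D4) and (D5). In particular $x^\pm_{i,k}\ne0$.*

*Proof.* We impose the relations in stages, keeping the notation $N^\pm$ at each stage.

*Step 1: relations (T) and (D1)–(D3).* Read them as rules that move $x^-$ to the left, move $x^+$ to the right, and sort the other letters. Each rule lexicographically lowers the tuple (number of $x$'s, number of $a$'s, length, number of inversions).

Ambiguities involving $T$ resolve by homogeneity. Those with at least two $a$'s resolve because $[a,a]$ is central and the shifts in (D2) commute. The only other nontrivial one is $x^+_{j,k}a_{i,r}x^-_{j,l}$. It requires
$$[a_{i,r},[x^+_{j,k},x^-_{j,l}]]=[[a_{i,r},x^+_{j,k}],x^-_{j,l}]+[x^+_{j,k},[a_{i,r},x^-_{j,l}]],$$
with the brackets evaluated by (D1)–(D3). For $r>0$ both sides equal
$$\frac{[rc_{ij}]_i}{r}\,\frac{\gamma^r-\gamma^{-r}}{q_j-q_j^{-1}}\,\gamma^{(l-k)/2}\varphi_{j,k+l+r},$$
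and $\Omega$ gives the case $r<0$. By the diamond lemma the decomposition holds at this stage, with $N^\pm$ free.

*Step 2: adding relations.* Suppose a graded subspace $\mathcal R\subset N^+$ is stable under all $\partial_{i,r}$ and commutes with all $x^-_{p,k}$. Then $J=N^+\mathcal RN^+$ satisfies $JH=HJ$ and $[J,x^-_{p,k}]\subset HJ$. So $N^-\otimes H\otimes J$ is a two-sided ideal, and so is its image under $\Omega$. Imposing $\mathcal R=\Omega\mathcal R=0$ therefore preserves the decomposition, with $N^+$ replaced by $N^+/J$.

The relators of (D4), and those of (D5), span graded $\partial$-stable spaces. It remains to show that the relators with sign $+$ commute with all $x^-_{p,k}$, first for (D4), and then for (D5) modulo (D4).

*Step 3: relation (D4).* With $x_i(z)=\sum_k x^+_{i,k}z^{-k}$ and $b=(\alpha_i|\alpha_j)$, the relators are the coefficients of
$$(z-q^bw)\,x_i(z)x_j(w)-(q^bz-w)\,x_j(w)x_i(z).\tag{1}$$
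By (D3), $[x_i(z),x^-_{p,k}]$ is a combination of $\psi_i(\gamma^{-1/2}z)$ and $\varphi_i(\gamma^{1/2}z)$ with central coefficients. By (D2), conjugation by either series multiplies $x_j(w)$ by an expansion of $(q^bz-w)/(z-q^bw)$. Thus (1) vanishes when $x_i(z)$ is replaced by $[x_i(z),x^-_{p,k}]$. The same holds for $x_j(w)$, because (1) is symmetric under $(i,z)\leftrightarrow(j,w)$. So (1) commutes with $x^-_{p,k}$.

*Step 4: relation (D5).* Now (D4) holds. For $u\in N^+$, the Jacobi identity with $b_{i,r}$ shows that
$$[u,x^-_{p,k}]=0\ \Longrightarrow\ [\partial_{i,r}u,x^-_{p,k}]=\delta_{ip}\,\gamma^{|r|}\,[u,x^-_{p,k+r}].\tag{2}$$
Fix $i\ne j$. Write $m=1-c_{ij}$, $t=q_i$, $x_k=x^+_{i,k}$, $y_l=x^+_{j,l}$ and $S_l=S_{ij}(x_0,y_l)$. We claim that
$$\partial_{i,\pm1}S_l=[m]_i\,S_{l\pm1}.\tag{3}$$
By (D4), $x_1x_0=t^2x_0x_1$. Hence $\partial_{i,1}(x_0^p)=t^{p-1}[p]_i\,x_0^{p-1}x_1=t^{1-p}[p]_i\,x_1x_0^{p-1}$. Use the first form to the left of $y_l$ and the second to its right. This gives
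$$\partial_{i,1}S_l=[m]_i\sum_{p=0}^{m-1}(-t)^p{m-1\brack p}_i\,x_0^p\,\big(t^{1-m}y_lx_1-x_1y_l\big)\,x_0^{m-1-p}.$$
By (D4) the middle factor equals $y_{l+1}x_0-t^{1-m}x_0y_{l+1}$. The rule $t^p{m-1\brack p}_i+t^{p-m}{m-1\brack p-1}_i={m\brack p}_i$ now gives (3) with sign $+$. The other sign follows by applying the $\Bbbk$-linear anti-automorphism $x^+_{p,k}\mapsto x^+_{p,-k}$ of $N^+$, which preserves (D4).

Apply (F2) to the triples $(x^+_{i,0},x^-_{i,0},K_i)$ and $(x^+_{j,l},x^-_{j,-l},\gamma^lK_j)$. It shows that $S_l$ commutes with $x^-_{i,0}$ and $x^-_{j,-l}$. By (2) and (3):

- if $x^-_{j,k}$ commutes with $S_l$, then it commutes with $S_{l\pm1}$;
- if $x^-_{i,k}$ commutes with every $S_l$, then so do $x^-_{i,k\pm1}$.

So every $S_l$ commutes with every $x^-_{p,k}$, the case $p\ne i,j$ being trivial. By (2), this property is preserved by the $\partial_{i,r}$. The general relator of (D5) is $\operatorname{Sym}(z_1^{k_1}\cdots z_m^{k_m})\,S_l$, so it has the property too. ∎

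## 4. The adjoint module

The elements $E_i,F_i,K_i^{\pm1}$ ($i\in I$) satisfy the relations of $U_q(\mathfrak g)$. So $U_q(\mathfrak g)$ acts on $\mathbf U$ by (F1). For $X$ of weight $-\beta$,
$$e_i\cdot(XK_\beta^{-1})=[E_i,X]K_\beta^{-1},\qquad f_i\cdot(XK_\beta^{-1})=[F_i,X]_{q^{(\alpha_i|\beta)}}K_{\beta+\alpha_i}^{-1}.\tag{4}$$
Put
$$y_i^+=-x^+_{i,1},\qquad y_i^0=\gamma^{1/2}a_{i,1},\qquad y_i^-=\gamma\,x^-_{i,1}K_i^{-1}.$$
Relations (D3), (D2) and (D4) give, respectively,
$$\begin{gathered}e_j\cdot y_i^-=f_j\cdot y_i^+=\delta_{ij}\,y_i^0,\\ e_j\cdot y_i^0=[c_{ij}]_i\,y_j^+,\qquad f_j\cdot y_i^0=[c_{ij}]_i\,y_j^-,\\ e_i\cdot y_i^+=f_i\cdot y_i^-=0.\end{gathered}\tag{5}$$
Let $V\subset\mathbf U$ be the submodule generated by the $y_i^0$.

**Lemma 3.** *The module $V$ is integrable. Its nonzero weights are the roots of $\mathfrak g$, each with multiplicity one. For a positive root $\beta$ we have $V_{-\beta}\subset N^-\gamma K_\beta^{-1}$.*

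*Proof.* By (5), $e_j^2$ and $f_j^2$ kill $y_i^0$. So $V$ is integrable by (F3).

The span of the vectors
$$y_i^0,\qquad f_{j_1}\cdots f_{j_k}\cdot y_i^-,\qquad e_{j_1}\cdots e_{j_k}\cdot y_i^+\qquad(k\ge0)$$
is a submodule: commute $e_j$ past the $f$'s, or $f_j$ past the $e$'s, and use (5). So this span is $V$. With (4), this proves the last assertion. It also shows that every weight lies in $Q_+\cup-Q_+$, where $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$. Moreover $V_{\pm\alpha_i}=\Bbbk y_i^\pm\ne0$, and $V_{\pm k\alpha_i}=0$ for $k\ge2$.

Let $0\neq\beta\in Q_+$, with $\beta$ or $-\beta$ a weight. Choose $i$ with $(\beta|\alpha_i)>0$. If $\beta$ is not a multiple of $\alpha_i$, then $s_i\beta$ still has a positive coefficient. By Weyl invariance it then lies in $Q_+$, and it has smaller height. So every nonzero weight is conjugate to a multiple of a simple root, and Weyl invariance finishes the proof. ∎

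Suppose $\beta$ and $\beta+\alpha_i$ are positive roots. By Lemma 3, $\bigoplus_kV_{-\beta-k\alpha_i}$ is a simple $U_{q_i}(\mathfrak{sl}_2)$-module. Hence
$$e_if_i\cdot u=\lambda_i(\beta)\,u\quad\text{for }u\in V_{-\beta},\qquad\text{and }\lambda_i(\beta)\ne0.\tag{6}$$
By (4),
$$E_0=f_{i_{h-1}}\cdots f_{i_2}\cdot y^-_{i_1},$$
and by (6) this vector spans the lowest weight space $V_{-\theta}$. Therefore $f_i\cdot E_0=0$ and $e_i^{1-c_{i0}}\cdot E_0=0$. That is,
$$[E_0,F_i]=0,\qquad S_{i0}(E_i,E_0)=0\qquad(i\in I).\tag{7}$$
Since $\Omega([x,y]_{q^b})=-q^{-b}[\Omega x,\Omega y]_{q^b}$, we have $F_0=a\,\Omega(E_0)$. Applying $\Omega$ to (7) gives $[E_i,F_0]=0$ and $S_{i0}(F_i,F_0)=0$.

## 5. The commutator $[E_0,F_0]$

Put $B(u,v)=[u,\Omega v]$, so that $\Omega B(u,v)=B(v,u)$. Let $v$ have weight $\mu$, and put $t=q^{(\alpha_i|\mu)}$. Then
$$B(f_i\cdot u,v)\,K_i=B(u,e_i\cdot v)+tF_i\,B(u,v)-B(u,v)\,F_i.\tag{8}$$
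Indeed, with $Z=\Omega v$ we have $\Omega(e_i\cdot v)=ZF_i-tF_iZ$, and both sides expand to $t[F_i,u]Z-Z[F_i,u]$.

Let $G\subset\mathbf U$ be the subalgebra generated by $E_i,F_i,K_i^{\pm1}$ for $i\in I$. It is $\Omega$-stable and lies in $N^-\Bbbk[K_1^{\pm1},\dots,K_n^{\pm1}]N^+$. Proposition 2 therefore gives
$$\gamma G\cap\gamma^{-1}G=0.\tag{9}$$
Write $C_\beta=\gamma K_\beta^{-1}-\gamma^{-1}K_\beta$.

**Lemma 4.** *For each positive root $\beta$ and each $u\in V_{-\beta}$, there is $\kappa(u)\in\Bbbk$ with $B(u,u)=\kappa(u)C_\beta$. We have $\kappa(y_i^-)=(q_i-q_i^{-1})^{-1}$. If $\beta+\alpha_i$ is a root, then $\kappa(f_i\cdot u)=\lambda_i(\beta)\kappa(u)$.*

*Proof.* It suffices to treat one nonzero vector in each line $V_{-\beta}$. For simple roots, $B(y_i^-,y_i^-)=[x^-_{i,1},x^+_{i,-1}]$, and (D3) gives the stated value.

Now let $\beta\neq\alpha_i$ be a positive root that is lowest in its $\alpha_i$-string. Suppose $B(u_0,u_0)=\kappa C_\beta$ for some nonzero $u_0\in V_{-\beta}$. We deduce the assertions along the whole string. Induction on height then proves the lemma.

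Put $u_l=f_i^l\cdot u_0$ along the string, and $B_{k,l}=B(u_k,u_l)$. By (6), $e_i\cdot u_l=\nu_lu_{l-1}$, where $\nu_0=0$ and $\nu_l=\lambda_i(\beta+(l-1)\alpha_i)$ for $l\geq1$. With $t_l=q^{-(\alpha_i|\beta+l\alpha_i)}$, identity (8) reads
$$B_{k+1,l}K_i=\nu_lB_{k,l-1}+t_lF_iB_{k,l}-B_{k,l}F_i.\tag{10}$$
Since $t_0F_iK_\beta=K_\beta F_i$, the $\gamma^{-1}$ term of $B_{0,0}$ cancels in (10), so $B_{1,0}\in\gamma G$. By (10), $B_{k,0}\in\gamma G$ for all $k\ge1$. Applying $\Omega$ gives $B_{0,l}\in\gamma^{-1}G$ for $l\ge1$. By (10) and induction on $k$,
$$B_{k,l}\in\gamma^{-1}G\qquad\text{whenever }k<l.$$
Taking $k=l-1$ in (10) now gives $B_{l,l}\equiv\nu_lB_{l-1,l-1}K_i^{-1}$ modulo $\gamma^{-1}G$. Hence
$$B_{l,l}-\nu_1\cdots\nu_l\,\kappa\,C_{\beta+l\alpha_i}\in\gamma^{-1}G.$$
This element is fixed by $\Omega$. Indeed, $\Omega$ fixes each $B_{l,l}$ and $\nu_l$, negates each $C_\beta$, and therefore negates $\kappa$. So the element also lies in $\gamma G$, and it vanishes by (9). ∎

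Apply Lemma 4 along the root sequence. By the definition of $a$,
$$[E_0,F_0]=a\,\kappa(E_0)\,C_\theta=\frac{K_0-K_0^{-1}}{q-q^{-1}}.$$
Relation (T) holds because $E_0$ and $F_0$ have degrees $\pm\alpha_0$. Of the relations of $U$, only $S_{0i}(E_0,E_i)=0$ and its image under $\Omega$ remain.

## 6. The last Serre relation, and surjectivity

**Lemma 5.** *The subalgebra $P$ generated by $E_0,\dots,E_n,\gamma^{\pm1/2}$ contains every $a_{i,r}$ with $r>0$. Hence the subalgebra $\Omega P$, generated by $F_0,\dots,F_n,\gamma^{\pm1/2}$, contains every $a_{i,r}$ with $r<0$.*

*Proof.* The algebra $P$ is stable under the action of each $e_j$ ($j\in I$), and it contains $V_{-\theta}$. Applying (6) backwards along a root sequence starting at $i$ gives $y_i^-\in P$. By (5), $a_{i,1}\in P$. Repeated commutators of $y_i^-$ with $a_{i,1}$ give $x^-_{i,r}K_i^{-1}\in P$ for all $r\ge1$. So $P$ contains
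$$e_i\cdot(x^-_{i,r}K_i^{-1})=\frac{\gamma^{-r/2}\psi_{i,r}K_i^{-1}}{q_i-q_i^{-1}}.$$
Now take the logarithm of $\psi_i(z)K_i^{-1}$. ∎

Let $Z=S_{0i}(E_0,E_i)$ and $m=1-c_{0i}=1+(\theta|\alpha_i)$. The weight of $Z$ is $\alpha_i-m\theta\ne0$. We claim that $Z\in N^-t$ for a monomial $t$ in $\gamma$ and the $K_j^{\pm1}$.

In the factorization (F2), apply the operator $[E_0,\cdot\,]_{q^{1-m}}$ first. It sends $E_i$ to a multiple of $e_i\cdot E_0\in V_{-\theta+\alpha_i}$.

- If $\mathfrak g\ne\mathfrak{sl}_2$, this has the claimed form by Lemma 3.
- If $\mathfrak g=\mathfrak{sl}_2$, it is a multiple of $y_1^0$. Here $m=3$, and the next operator $[E_0,\cdot\,]$ puts it in the claimed form by (D2).

The remaining operators preserve this form, since $E_0\in N^-K_0$. This proves the claim.

By (F2), $Z$ commutes with $F_0,\dots,F_n$. By Lemma 5, it commutes with all $a_{j,r}$ with $r<0$, and so does $Zt^{-1}\in N^-$. Lemma 1 gives $Z=0$. Applying $\Omega$ gives $S_{0i}(F_0,F_i)=0$.

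Thus $\Psi$ is a well-defined graded homomorphism. Its image contains $T$, the $x^\pm_{i,0}$ and, by Lemma 5, all $a_{i,r}$. By (D2), **$\Psi$ is surjective.**

## 7. Injectivity

**Reduction to $q=1$.** Let $\mathcal A\subset\Bbbk$ be the ring of functions regular at $q^{1/s}=1$. It is a discrete valuation ring with uniformizer $q-1$. For $t\in T$ put $\langle t\rangle=(t-1)/(q-1)$, and let $R\subset\Bbbk[T]$ be the $\mathcal A$-algebra generated by all $t$ and $\langle t\rangle$.

As $t$ runs over a basis of $T$, the ring $R$ is the polynomial ring over $\mathcal A$ in the $\langle t\rangle$, with the elements $t=1+(q-1)\langle t\rangle$ inverted. So $\bigcap_k(q-1)^kR=0$. Also $R/(q-1)=S(\hat{\mathfrak h})$, where $\alpha_i^\vee=\langle K_i\rangle/d_i$ for $i\in\hat I$ and $d=\langle q^d\rangle$.

Let $U_{\mathcal A}\subset U$ be the $\mathcal A$-algebra generated by $R$ and the $e_i,f_i$. Then $U_{\mathcal A}=U^-_{\mathcal A}R\,U^+_{\mathcal A}$, where $U^+_{\mathcal A}$ and $U^-_{\mathcal A}$ are generated over $\mathcal A$ by the $e_i$ and the $f_i$. Their graded pieces are finitely generated and torsion-free, hence free. By (F4), $U_{\mathcal A}$ is a direct sum of copies of $R$. So every nonzero element of $U$ has a scalar multiple in $U_{\mathcal A}\setminus(q-1)U_{\mathcal A}$.

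Let $\mathbf U_{\mathcal A}\subset\mathbf U$ be the $\mathcal A$-algebra generated by $R$ and all $x^\pm_{i,k}$ and $a_{i,r}$. Since $a\in\mathcal A$, we have $\Psi(U_{\mathcal A})\subset\mathbf U_{\mathcal A}$. Modulo $q-1$, each $t\in T$ becomes $1$, and the generators of $U_{\mathcal A}$ satisfy the classical Chevalley–Serre relations. Write $\mathcal U$ for the enveloping algebra of $\hat{\mathfrak g}$. By (F5) we obtain graded homomorphisms
$$\mathcal U\twoheadrightarrow U_{\mathcal A}/(q-1)\xrightarrow{\ \bar\Psi\ }\mathbf U_{\mathcal A}/(q-1).$$
Let $J$ be the kernel of the composite. It suffices to prove $J=0$. For then $\bar\Psi$ is injective, and so is $\Psi$ by the previous paragraph.

**A Harish-Chandra projection.** By Proposition 2, there is a linear map $\pi:\mathbf U\to\Bbbk[T]$ that fixes $\Bbbk[T]$ and kills every ordered monomial containing an $x$ or an $a$. The reordering rules (T) and (D1)–(D3) have coefficients in $R$, and moving a generator past an element of $R$ leaves that element in $R$. Hence $\pi(\mathbf U_{\mathcal A})\subset R$.

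Order $\hat Q$ lexicographically in the basis $\alpha_1,\dots,\alpha_n,\delta$. The generators of positive degree are the $x^+_{i,k}$ and the $a_{i,r}$ with $r>0$. An ordered monomial of positive degree must end in one of these, and $\pi$ kills the left ideal they generate. The symmetric statement holds for negative degrees. Thus
$$\pi(uv)=0\qquad\text{if }\deg v>0\text{ or }\deg u<0.$$

Split the roots of $\hat{\mathfrak g}$ by their sign in this order, and write accordingly $\hat{\mathfrak g}=\mathfrak m^-\oplus\hat{\mathfrak h}\oplus\mathfrak m^+$. By the classical PBW theorem,
$$\mathcal U=S(\hat{\mathfrak h})\oplus(\mathfrak m^-\mathcal U+\mathcal U\mathfrak m^+).$$
The map $\mathcal U\to\mathbf U_{\mathcal A}/(q-1)\to S(\hat{\mathfrak h})$ induced by $\pi$ is the identity on the first summand and zero on the second. It also kills $J$. Hence $J\subset\mathfrak m^-\mathcal U+\mathcal U\mathfrak m^+$.

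**Conclusion.** For the PBW filtration, $\operatorname{gr}J\subset S(\hat{\mathfrak g})$ is therefore contained in the ideal $\mathfrak p$ generated by the root vectors. It is stable under $\operatorname{ad}\hat{\mathfrak g}$, because $J$ is a two-sided ideal.

Suppose $J\ne0$, and take $k\ge1$ maximal with $\operatorname{gr}J\subset\mathfrak p^k$. Choose $g\in\operatorname{gr}J$ whose part $g_k$ of degree $k$ in the root vectors is nonzero. Fix a basis of each root space. Some basis vector $\xi\in\hat{\mathfrak g}_{-\alpha}$ occurs in $g_k$. Let $\eta\in\hat{\mathfrak g}_\alpha$ be the corresponding vector of the dual basis.

By (F5), $\operatorname{ad}\eta$ sends $\xi$ to $h_\alpha$, and it sends $\hat{\mathfrak h}$ and all other basis root vectors into $\mathfrak m^-\oplus\mathfrak m^+$. So
$$(\operatorname{ad}\eta)\,g\equiv h_\alpha\,\frac{\partial g_k}{\partial\xi}\not\equiv0\pmod{\mathfrak p^k}.$$
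This contradicts $(\operatorname{ad}\eta)g\in\operatorname{gr}J\subset\mathfrak p^k$. Hence $J=0$, so $\Psi$ is injective and the Theorem is proved. ∎

## References

- [B] J. Beck, *Braid group action and quantum affine algebras*, Comm. Math. Phys. 165 (1994), 555–568.
- [Be] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.
- [D1] I. Damiani, *Drinfeld realization of affine quantum algebras: the relations*, Publ. RIMS 48 (2012), 661–733.
- [D2] I. Damiani, *From the Drinfeld realization to the Drinfeld–Jimbo presentation of affine quantum algebras: injectivity*, Publ. RIMS 51 (2015), 131–171.
- [Dr] V. G. Drinfeld, *A new realization of Yangians and quantized affine algebras*, Soviet Math. Dokl. 36 (1988), 212–216.
- [H] D. Hernandez, *Representations of quantum affinizations and fusion product*, Transform. Groups 10 (2005), 163–200.
- [J] N. Jing, *On Drinfeld realization of quantum affine algebras*, arXiv:q-alg/9610035.
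- [K] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- [L] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.
- [LP] M. Lu and X. Pan, *Drinfeld presentation of affine iquantum groups via iHopf algebras*, arXiv:2610.30521.
- [R] M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. 133 (1998), 399–416.
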